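\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Ps}{\mathscr{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of Convergence to Equilibrium\\ for the Boltzmann Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
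\maketitle

\begin{abstract}
We give a short proof of Miller's contraction and uniqueness theorem for the hard-cutoff Boltzmann hierarchy near the factorized Maxwellian, with the same kernels, norms, activity threshold, and decay rate. A quadratic inequality for one colliding pair shows that the weighted energy of level $k$ increases by at most
\[
J_{k+1}-J_k,
\]
where $J_k\ge0$ is a weighted time integral of the dissipation at level $k$. These differences telescope, and one summation gives the energy--dissipation inequality, exponential contraction, and level-proportional decay together. The collision estimate for correlated pairs is proved in full; its spatial part reduces to the convergence of $\sum_{n\in\Zbb^3}(1+|n|^2)^{-2}$. The only theorem we import is the one-particle coercivity estimate of Mouhot and Neumann, which defines the norm. The argument works under a weaker growth condition on the solution and also yields an asymptotic decay rate independent of the activity. As in Miller's theorem, the solution is assumed to exist.
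\end{abstract}

\tableofcontents

\section{Introduction}

Consider a dilute gas on $\Tbb^3$ whose particles may be statistically dependent. Its state is the sequence of symmetric $k$-particle densities $f_k$, which evolves by the Boltzmann hierarchy
\[
\partial_tf_k+\sum_{j=1}^kv_j\cdot\nabla_{x_j}f_k=\sum_{j=1}^kQ_j^{k+1}[f_{k+1}],\qquad k\ge1.
\]
The operator $Q_j^{k+1}$ describes collisions of particle $j$ with an extra particle at the same position. With $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, the products $f_k=\mu^{\otimes k}$ form an equilibrium. Near it, each level is damped by the linearized dynamics and fed by the level above. Stability therefore depends on the following question.

\emph{How much energy can pass from one level to the next, and can any arrive from infinity?}

For the Boltzmann equation itself, exponential relaxation of small perturbations goes back to Ukai \cite{Ukai}. Mouhot and Neumann \cite{MN} constructed Sobolev inner products in which the linearized dynamics is coercive. Esposito and Pulvirenti \cite{EP} treated the hard-sphere hierarchy near equilibrium, using an expansion around $\mu^{\otimes k}$ and weighted supremum norms in velocity. Miller \cite{Miller} recently proved contraction and uniqueness for cutoff hard potentials in tensor powers of the Mouhot--Neumann space. His result allows signed solutions and uses no representation by statistical mixtures. It is the result we reprove here, and we know of no other proof of it.

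\subsection{Main results}

Let $H=(h_k)_{k\ge1}$ be the rescaled coefficients of the expansion around $\mu^{\otimes k}$. For an activity $z>0$, its energy and dissipation are
\begin{equation}\label{eq:ED}
\Ecal_z(H)^2:=\sum_{k\ge1}z^{-2k}\|h_k\|_{\Hcal_k}^2,\qquad
\Dcal_z(H)^2:=\sum_{k\ge1}z^{-2k}\|h_k\|_{\Dcal_k}^2,
\end{equation}
with the tensor norms of Section~\ref{sec:class}. That section also fixes a coercivity constant $\lambda$, a norm-comparison constant $c_0$, and a pair-collision constant $C_\Gamma$. For $z<z_*:=\lambda/(\sqrt2C_\Gamma)$ and $\eta_z:=c_0(\lambda-\sqrt2C_\Gamma z)$, Theorem~\ref{thm:main} gives uniqueness and
\begin{gather*}
\frac12\frac{d}{dt}\Ecal_z(H)^2+(\lambda-\sqrt2C_\Gamma z)\Dcal_z(H)^2\le0,\\
\Ecal_z(H(t))\le e^{-\eta_zt}\Ecal_z(H(0)),\qquad
\Ecal_{ze^{-\eta_zt}}(H(t))\le\Ecal_z(H(0)).
\end{gather*}
These are Proposition~8 and Theorems~1 and~2 of \cite{Miller}, with the same constants. Our proof is also an energy argument. It is shorter for two reasons.

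First, we never estimate the collision coupling as a series over levels. In \cite{Miller}, coercivity and the collision bound are tensorized separately, and Cauchy--Schwarz is applied over a basis, over particle labels, and over levels. Gronwall's inequality then gives contraction, and a second summation gives the shrinking radius. We apply Young's inequality once, to a single colliding pair. The result involves only squared norms, so it passes to level $k$ by addition and then telescopes in $k$. All three estimates are cases of the one resulting inequality \eqref{eq:master}.

Second, we take all derivatives before restricting to equal positions. The restriction is then needed only in $L^2$, where it costs two derivatives at the \emph{lower} of the two spatial frequencies. The one-line bound \eqref{eq:diag} thus replaces the Hilbert-valued trace theorem with three Sobolev exponents in \cite[Lemma~5]{Miller}, along with its dyadic lattice sums and borderline cases.

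Several ingredients are borrowed. The spaces, the approximation property of solutions, the basis expansion in the noncolliding coordinates, and the time weights with exponent $\min\{k,N\}$ follow \cite{Miller}. Differentiating the collision integral at fixed relative velocity and bounding it by Cauchy--Schwarz are classical steps, used in \cite{Guo,Miller}. The frequency argument is the familiar one for Sobolev product laws. Level-independent bounds for a quadratic coupling appear earlier in Fursikov's work on the Navier--Stokes moment chain \cite{Fursikov}; see also \cite{HP}. Wang \cite[Section~3.1]{Wang} cancels next-level dissipation by telescoping in a finite hierarchy of relative entropies. None of these papers is used as an input to the proof.

Sections~\ref{sec:setup} and~\ref{sec:class} contain the definitions and the precise statement. The whole proof is in Sections~\ref{sec:operators} and~\ref{sec:proof}. Section~\ref{sec:consequences} records two further estimates that come from the same telescoping sum.

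\section{The collision law and the centered hierarchy}\label{sec:setup}

We give $\Tbb^3=(\Rbb/2\pi\Zbb)^3$ unit volume and write $\langle v\rangle=(1+|v|^2)^{1/2}$. Function spaces are real, and $\otimes$ between spaces is the Hilbert tensor product. A \emph{test function} is smooth and decays rapidly in the velocities together with all its derivatives.

\subsection{The collision kernel}

\begin{assumption}\label{ass:B}
The kernel is $B(\xi,\sigma)=|\xi|^\gamma b(\sigma\cdot\xi/|\xi|)$ for $\xi\in\Rbb^3\setminus\{0\}$ and $\sigma\in\Sbb^2$, where $0\le\gamma\le1$ and $b\in C^1([-1,1])$ is nonnegative and not identically zero.
\end{assumption}

This assumption holds throughout, and $B$ stands for $B(v-w,\sigma)$. The outgoing velocities and the collision frequency are
\[
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad
w'=\frac{v+w}2-\frac{|v-w|}2\sigma,\qquad
\nu(v)=\int B\,\mu(w)\,dw\,d\sigma.
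\]
Since $\int B\,d\sigma$ is a positive constant times $|v-w|^\gamma$, we have $\nu(v)\asymp\langle v\rangle^\gamma$. Hence, for each Schwartz function $\psi$ on $\Rbb^3$,
\begin{equation}\label{eq:nu}
\int B\,\psi(w)^2\,dw\,d\sigma\le C_\psi\,\nu(v),\qquad
\int B\,d\sigma\le C\,[\nu(v)+\nu(w)].
\end{equation}
Writing $v-w$ in polar coordinates and exchanging its direction with $\sigma$ gives the usual identity
\begin{equation}\label{eq:prepost}
\int B\,F(v',w')\,dv\,dw\,d\sigma=\int B\,F(v,w)\,dv\,dw\,d\sigma,\qquad F\ge0.
\end{equation}

\subsection{The centered equations}

For a two-particle test function $G(x,v,y,w)$ and a Schwartz function $\psi$, put
\begin{equation}\label{eq:Gamma}
\Gamma_\psi G(x,v):=\int B\,\psi(w)\,\bigl[G(x,v',x,w')-G(x,v,x,w)\bigr]\,dw\,d\sigma.
\end{equation}
The pair operator and the linearized generator are
\[
\Gamma:=\Gamma_{\mu^{1/2}},\qquad
Au:=\Gamma[u\otimes\mu^{1/2}+\mu^{1/2}\otimes u]-v\cdot\nabla_xu.
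\]
Let $A_j$ be $A$ acting in slot $j$, and let $\Gamma_j^{k+1}$ be $\Gamma$ acting on the slots $(j,k+1)$ with output in slot $j$. The \emph{centered hierarchy} is the linear system
\begin{equation}\label{eq:hierarchy}
\partial_th_k=A^kh_k+\Gamma^{k+1}h_{k+1},\qquad
A^k:=\sum_{j=1}^kA_j,\quad\Gamma^{k+1}:=\sum_{j=1}^k\Gamma_j^{k+1},\qquad k\ge1.
\end{equation}
It comes from the Boltzmann hierarchy through the invertible substitution
\[
f_k=\sum_{S\subset\{1,\dots,k\}}h_{|S|}\bigl((x_i,v_i)_{i\in S}\bigr)\prod_{i\in S}\mu^{1/2}(v_i)\prod_{i\notin S}\mu(v_i),\qquad h_0=1;
\]
see \cite{EP} and \cite[Section~2]{Miller}. Miller's theorem is a statement about \eqref{eq:hierarchy}, so the substitution plays no further role.

\section{Solution class and precise main result}\label{sec:class}

\subsection{The one-particle norms}

For $\alpha\in\Nbb_0^6$, let $\partial^\alpha$ be the corresponding derivative in $(x,v)$. For a velocity weight $m$, set
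\[
\|u\|_{H^2(m)}^2:=\sum_{|\alpha|\le2}\int m(v)|\partial^\alpha u|^2\,dx\,dv,\qquad \Ds:=H^2(\nu).
\]
Let $\Pi_g$ be the orthogonal projection in $L^2(\Tbb^3\times\Rbb^3)$ onto the five-dimensional space spanned by $\mu^{1/2}$, the components of $v\mu^{1/2}$, and $|v|^2\mu^{1/2}$. The following published result supplies the norm in which the theorem is stated.

\begin{proposition}[Mouhot--Neumann {\cite[Theorem~3.1, its proof, and Section~5.4]{MN}}]\label{prop:MN}
There are a constant $\lambda>0$ and an inner product with constant coefficients
\begin{equation}\label{eq:form}
\langle u,\tilde u\rangle_{\Hs}=\sum_{|\alpha|,|\beta|\le2}c_{\alpha\beta}\langle\partial^\alpha u,\partial^\beta\tilde u\rangle_{L^2},
\end{equation}
whose norm is equivalent to that of $H^2(\Tbb^3\times\Rbb^3)$, such that every test function with $\Pi_gu=0$ satisfies
\begin{equation}\label{eq:coercive}
\langle Au,u\rangle_{\Hs}\le-\lambda\|u\|_{\Ds}^2.
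\end{equation}
\end{proposition}

Fix any such inner product and constant, for instance those chosen in \cite{Miller}, and let $\Hs$ be $H^2$ with this inner product. Let $\Hcal\subset\Hs$ and $\Dcal\subset\Ds$ be the subspaces on which $\Pi_g$ vanishes. Since $\inf\nu>0$, we can also fix $c_0>0$ with $\|u\|_{\Ds}^2\ge c_0\|u\|_{\Hs}^2$ on $\Dcal$.

\subsection{Tensor spaces and the collision constant}

Let $\Hcal_k$ be the symmetric part of $\Hcal^{\otimes k}$, and let $\Dcal_k\subset\Hcal_k$ be the subspace with finite norm
\[
\|u\|_{\Dcal_k}^2:=\sum_{j=1}^k\|u\|^2_{\Hcal^{\otimes(j-1)}\otimes\Dcal\otimes\Hcal^{\otimes(k-j)}}.
\]
The $k$ terms are equal by symmetry, so
\begin{equation}\label{eq:Dk}
\|u\|_{\Dcal_k}^2=k\|u\|^2_{\Hcal^{\otimes(k-1)}\otimes\Dcal}\ge c_0k\|u\|_{\Hcal_k}^2.
\end{equation}
The \emph{core} at level $k$ consists of the symmetric finite sums of products of $k$ test functions in $\ker\Pi_g$.

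For pairs we use the space $\Ps:=(\Ds\otimes\Hs)\cap(\Hs\otimes\Ds)$, with norm
\begin{equation}\label{eq:P}
\|G\|_{\Ps}^2:=\|G\|_{\Ds\otimes\Hs}^2+\|G\|_{\Hs\otimes\Ds}^2
\asymp\sum_{|\alpha|,|\beta|\le2}\int[\nu(v)+\nu(w)]\,|\partial_1^\alpha\partial_2^\beta G|^2\,dx\,dv\,dy\,dw.
\end{equation}
Here $\partial_1$ acts on $(x,v)$ and $\partial_2$ on $(y,w)$. Proposition~\ref{prop:pair} below shows that $\Gamma$ is bounded from $\Ps$ to $H^2(\nu^{-1})$. The form \eqref{eq:form} is continuous on $H^2(\nu^{-1})\times\Ds$ by Cauchy--Schwarz. Hence there is $C_\Gamma>0$ with
\begin{equation}\label{eq:CGamma}
|\langle\Gamma G,u\rangle_{\Hs}|\le C_\Gamma\|G\|_{\Ps}\|u\|_{\Ds},\qquad G\in\Ps,\quad u\in\Ds,
\end{equation}
and we fix any such constant.

Tensoring $\Gamma$ with the identity in the other $k-1$ slots defines $\Gamma_j^{k+1}G$ for $G\in\Dcal_{k+1}$. We write $\langle\cdot,\cdot\rangle$ for the $k$-fold tensor product of the form \eqref{eq:form}. Through this pairing, $\Gamma^{k+1}G$, the elements of $\Hcal_k$, and $A^ku$ for $u$ in the core all belong to the dual space $\Dcal_k^*$.

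\subsection{Solutions, contraction, and decay}

\begin{definition}\label{def:solution}
A \emph{solution} on $[0,T]$ is a sequence $h_k\in C([0,T];\Hcal_k)\cap L^2(0,T;\Dcal_k)$ that satisfies \eqref{eq:hierarchy} in distributions and has the following approximation property. For each $k$ there are core-valued curves $u_n\in C^1([0,T];\Hcal_k)$ with
\begin{equation}\label{eq:approx}
\begin{aligned}
u_n&\to h_k&&\text{in }C([0,T];\Hcal_k)\cap L^2(0,T;\Dcal_k),\\
R_n:=\partial_tu_n-A^ku_n-\Gamma^{k+1}h_{k+1}&\to0&&\text{in }L^2(0,T;\Dcal_k^*).
\end{aligned}
\end{equation}
It is an \emph{$\Xbb_z$-solution} if, in the notation \eqref{eq:ED}, also $\Ecal_z(H(0))<\infty$, $\Ecal_z(H)\in L^\infty(0,T)$, and $\Dcal_z(H)\in L^2(0,T)$. For a global solution these conditions are imposed for every finite $T$.
\end{definition}

The $\Xbb_z$-solutions are exactly the energy solutions of \cite[Definition~8]{Miller}. Of the two bounds over $(0,T)$, we use only the consequence
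\begin{equation}\label{eq:noflux}
\lim_{k\to\infty}z^{-2k}\int_0^T\|h_k(\tau)\|_{\Dcal_k}^2\,d\tau=0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<z<z_*:=\lambda/(\sqrt2C_\Gamma)$, and put $\eta_z:=c_0(\lambda-\sqrt2C_\Gamma z)$ and $r(t):=ze^{-\eta_zt}$. Let $H$ be an $\Xbb_z$-solution on $[0,T]$ or, more generally, a solution satisfying $\Ecal_z(H(0))<\infty$ and \eqref{eq:noflux}. Then, for all $0\le s\le t\le T$,
\begin{gather}
\frac12\Ecal_z(H(t))^2+(\lambda-\sqrt2C_\Gamma z)\int_s^t\Dcal_z(H(\tau))^2\,d\tau\le\frac12\Ecal_z(H(s))^2,\label{eq:dissipation}\\
\Ecal_z(H(t))\le e^{-\eta_zt}\Ecal_z(H(0)),\label{eq:contraction}\\
\Ecal_{r(t)}(H(t))\le\Ecal_z(H(0)).\label{eq:radius}
\end{gather}
In particular, $\|h_k(t)\|_{\Hcal_k}\le z^ke^{-k\eta_zt}\Ecal_z(H(0))$ for every $k\ge1$. The same estimates hold for the difference of two such solutions, so $H$ is determined by $H(0)$.
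\end{theorem}

\section{Operator estimates}\label{sec:operators}

We need two estimates, neither involving time. The first justifies \eqref{eq:CGamma}, and the second combines it with coercivity.

\subsection{The collision operator on correlated pairs}

Each particle of the pair has two derivatives available, while the output uses two in total. The remaining two pay for setting the positions equal.

\begin{proposition}\label{prop:pair}
The operator $\Gamma$ extends uniquely to a bounded map $\Ps\to H^2(\nu^{-1})$.
\end{proposition}

\begin{proof}
Test functions are dense in $\Ps$, by velocity cutoff and mollification, so let $G$ be one. Take $v-w$ as the integration variable in \eqref{eq:Gamma}. Then $B$ does not depend on $v$, and each of $w,v',w'$ is $v$ plus a vector independent of $v$. For every first-order derivative $\partial$ in $(x,v)$, it follows that
\[
\partial\,\Gamma_\psi G=\Gamma_{\partial\psi}G+\Gamma_\psi(\partial_1+\partial_2)G.
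\]
So each derivative of $\Gamma G$ of order at most two is a finite sum of terms $\Gamma_\psi g$, where $\psi$ is a derivative of $\mu^{1/2}$ and
\[
g=\partial_1^\alpha\partial_2^\beta G,\qquad|\alpha|+|\beta|\le2.
\]
By Cauchy--Schwarz for the measure $B\,dw\,d\sigma$ and the first bound in \eqref{eq:nu},
\[
|\Gamma_\psi g(x,v)|^2\lesssim\nu(v)\int B\,\bigl[g(x,v',x,w')^2+g(x,v,x,w)^2\bigr]\,dw\,d\sigma.
\]
Divide by $\nu(v)$ and integrate. The identity \eqref{eq:prepost} and the second bound in \eqref{eq:nu} give
\begin{equation}\label{eq:velocity}
\int\nu^{-1}|\Gamma_\psi g|^2\,dx\,dv\lesssim\int[\nu(v)+\nu(w)]\,g(x,v,x,w)^2\,dx\,dv\,dw.
\end{equation}

Now fix $v,w$, and let $\widehat g(p,q)$, $p,q\in\Zbb^3$, be the Fourier coefficients of $g$ in $(x,y)$. The weight $\omega:=\min\{\langle p\rangle,\langle q\rangle\}^4$ satisfies $\sum_{p+q=n}\omega^{-1}\le2\sum_p\langle p\rangle^{-4}<\infty$ for every $n\in\Zbb^3$. Parseval and Cauchy--Schwarz therefore give
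\begin{equation}\label{eq:diag}
\int g(x,v,x,w)^2\,dx=\sum_n\Bigl|\sum_{p+q=n}\widehat g\,\Bigr|^2
\lesssim\sum_{p,q}\omega\,|\widehat g|^2
\le\sum_{p,q}\langle p\rangle^{2(2-|\alpha|)}\langle q\rangle^{2(2-|\beta|)}|\widehat g|^2.
\end{equation}
The last step holds because both exponents are nonnegative and their sum is at least $4$. The final sum places at most $2-|\alpha|$ further derivatives on $x$ and at most $2-|\beta|$ on $y$, so it involves at most two derivatives of $G$ in each particle. By \eqref{eq:P}, the right side of \eqref{eq:velocity} is thus bounded by $C\|G\|_{\Ps}^2$.
\end{proof}

\subsection{An inequality between adjacent levels}

From now on $\kappa:=\sqrt2C_\Gamma z$, so that $\eta_z=c_0(\lambda-\kappa)$. Symmetry reduces the energy balance at level $k$ to that of a single colliding pair.

\begin{proposition}\label{prop:adjacent}
For $u$ in the core at level $k$ and $G\in\Dcal_{k+1}$,
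\begin{equation}\label{eq:adjacent}
2\langle A^ku+\Gamma^{k+1}G,u\rangle\le(\kappa-2\lambda)\|u\|_{\Dcal_k}^2+\kappa z^{-2}\|G\|_{\Dcal_{k+1}}^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\Hcal^{\otimes(k-1)}$, which is $\Rbb$ if $k=1$. Write $u=\sum_ie_i\otimes u_i$ and $G=\sum_ie_i\otimes G_i$. Since $u$ is a finite sum of products, each $u_i$ is a test function in $\ker\Pi_g$. Each pair function $G_i$ is symmetric, so $\|G_i\|_{\Ps}=\sqrt2\|G_i\|_{\Hs\otimes\Ds}$. By \eqref{eq:coercive}, \eqref{eq:CGamma}, and Young's inequality,
\begin{equation}\label{eq:onepair}
\begin{aligned}
2\langle Au_i+\Gamma G_i,u_i\rangle_{\Hs}
&\le-2\lambda\|u_i\|_{\Ds}^2+2\kappa z^{-1}\|G_i\|_{\Hs\otimes\Ds}\|u_i\|_{\Ds}\\
&\le(\kappa-2\lambda)\|u_i\|_{\Ds}^2+\kappa z^{-2}\|G_i\|_{\Hs\otimes\Ds}^2.
\end{aligned}
\end{equation}
Sum over $i$ and multiply by $k$. The left side becomes $2k\langle A_ku+\Gamma_k^{k+1}G,u\rangle$, which equals the left side of \eqref{eq:adjacent} because $u$ and $G$ are symmetric. On the right, \eqref{eq:Dk} gives
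\[
k\sum_i\|u_i\|_{\Ds}^2=\|u\|_{\Dcal_k}^2,\qquad
k\sum_i\|G_i\|_{\Hs\otimes\Ds}^2=\frac{k}{k+1}\|G\|_{\Dcal_{k+1}}^2\le\|G\|_{\Dcal_{k+1}}^2.\qedhere
\]
\end{proof}

\section{Flux inequality and proof of the theorem}\label{sec:proof}

After weighting, the last term of \eqref{eq:adjacent} is paid for by part of the dissipation at level $k+1$. The rest of the dissipation can be kept, or spent on a weight that grows in time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $N\ge0$ and times $0\le s\le t\le T$. Put
\[
N_k:=\min\{k,N\},\qquad W_k(\tau):=z^{-2k}e^{2\eta_zN_k\tau},\qquad
J_k:=\kappa\int_s^tW_k\|h_k\|_{\Dcal_k}^2\,d\tau,
\]
and $\theta_k:=2(\lambda-\kappa)(1-N_k/k)\ge0$. We have $z^{-2}W_k\le W_{k+1}$, and \eqref{eq:Dk} gives
\[
W_k'\,\|u\|_{\Hcal_k}^2\le2(\lambda-\kappa)\frac{N_k}{k}\,W_k\|u\|_{\Dcal_k}^2,\qquad u\in\Dcal_k.
\]
Combining these two facts with \eqref{eq:adjacent}, we find that the curves in \eqref{eq:approx} satisfy, at almost every time,
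\[
\bigl(W_k\|u_n\|_{\Hcal_k}^2\bigr)'+\theta_kW_k\|u_n\|_{\Dcal_k}^2
\le\kappa W_{k+1}\|h_{k+1}\|_{\Dcal_{k+1}}^2-\kappa W_k\|u_n\|_{\Dcal_k}^2+2W_k\langle R_n,u_n\rangle.
\]
Integrate over $[s,t]$ and let $n\to\infty$. By \eqref{eq:approx}, the last term disappears and the others converge, which gives the flux inequality
\begin{equation}\label{eq:flux}
\Bigl[W_k\|h_k\|_{\Hcal_k}^2\Bigr]_s^t+\theta_k\int_s^tW_k\|h_k\|_{\Dcal_k}^2\,d\tau\le J_{k+1}-J_k.
\end{equation}
Summed over $1\le k\le M$, the right side is $J_{M+1}-J_1\le J_{M+1}$. This bound tends to zero as $M\to\infty$ by \eqref{eq:noflux}, because $W_k\le e^{2\eta_zNT}z^{-2k}$. Hence, as an inequality between series of nonnegative terms,
\begin{equation}\label{eq:master}
\sum_{k\ge1}W_k(t)\|h_k(t)\|_{\Hcal_k}^2+\sum_{k\ge1}\theta_k\int_s^tW_k\|h_k\|_{\Dcal_k}^2\,d\tau
\le\sum_{k\ge1}W_k(s)\|h_k(s)\|_{\Hcal_k}^2.
\end{equation}

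For $N=0$ this is \eqref{eq:dissipation}. Next take $s=0$, so that the right side is $\Ecal_z(H(0))^2$ for every $N$. For $N=1$ the first sum is $e^{2\eta_zt}\Ecal_z(H(t))^2$, which gives \eqref{eq:contraction}. For general $N$ its first $N$ terms are those of $\Ecal_{r(t)}(H(t))^2$, which gives \eqref{eq:radius}. A single term of \eqref{eq:radius} gives the bound on $h_k$. Finally, the hypotheses on $H$ are preserved under subtraction, and \eqref{eq:contraction} applied to a difference proves uniqueness.
\end{proof}

By \eqref{eq:dissipation}, the function $\frac12\Ecal_z(H(t))^2+(\lambda-\kappa)\int_0^t\Dcal_z(H)^2\,d\tau$ is finite and nonincreasing. The differential inequality stated in the introduction therefore holds in the sense of distributions.

\section{Consequences for high levels and long times}\label{sec:consequences}

The telescoping sum may start at any level. This shows that each tail of the energy decays on its own. It also lets us restart the theorem at a smaller activity, where the rate is better.

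\begin{corollary}\label{cor:tails}
Under the hypotheses of Theorem~\ref{thm:main}, for $N\ge1$ and $0\le t\le T$,
\begin{equation}\label{eq:tail}
e^{2N\eta_zt}\sum_{k\ge N}z^{-2k}\|h_k(t)\|_{\Hcal_k}^2+\kappa\int_0^tr(\tau)^{-2N}\|h_N(\tau)\|_{\Dcal_N}^2\,d\tau
\le\sum_{k\ge N}z^{-2k}\|h_k(0)\|_{\Hcal_k}^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:logistic}
\Ecal_{\rho(t)}(H(t))\le\Ecal_z(H(0)),\qquad\rho(t):=\frac{zz_*}{z+(z_*-z)e^{c_0\lambda t}}.
\end{equation}
In particular, level $k$ of a global solution is $O(e^{-kc_0\lambda t})$ in $\Hcal_k$, for every $z<z_*$.
\end{corollary}

\begin{proof}
To obtain \eqref{eq:tail}, sum \eqref{eq:flux} over $k\ge N$ with $s=0$ and keep the term $J_N$.

The right side of \eqref{eq:tail} tends to zero as $N\to\infty$, and $r(\tau)\le r(\delta)$ for $\tau\ge\delta$. For $0<\delta<T$, the shifted solution $H(\delta+\cdot)$ on $[0,T-\delta]$ therefore satisfies \eqref{eq:noflux} with $r(\delta)$ in place of $z$. By \eqref{eq:radius}, its initial energy at this activity is at most $\Ecal_z(H(0))$. For $t>0$, apply this on $n$ consecutive intervals of length $\delta=t/n$ to get
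\[
\Ecal_{z_n}(H(t))\le\Ecal_z(H(0)),\qquad z_0=z,\quad\log z_{j+1}=\log z_j-\delta\,c_0\lambda(1-z_j/z_*).
\]
The recursion is Euler's scheme for $(\log\rho)'=-c_0\lambda(1-\rho/z_*)$ with $\rho(0)=z$, whose solution is the function in \eqref{eq:logistic}. The right side is Lipschitz in $\log\rho$ for $\rho\le z$, so $z_n\to\rho(t)$ as $n\to\infty$. Fatou's lemma gives \eqref{eq:logistic}.
\end{proof}

\end{document}
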